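\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Af}{\mathfrak A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ds}{\diamondsuit(\mathfrak s)}

\begin{document}

\title[Convergent sequences and measures]
{Convergent sequences and measures in duals of Banach spaces not containing $l_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


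\keywords{Convergent sequence, Efimov space, fragmentability, Radon measure,
Rosenthal family, tame system, weakly Radon--Nikod\'ym compactum}

\begin{abstract}
A compact space is weakly Radon--Nikod\'ym (WRN) if it is homeomorphic to a
weak$^*$ compact set in the dual of a Banach space not containing $l_1$.
Haydon asked whether every infinite WRN compactum contains a nontrivial
convergent sequence. We show that the answer is negative under each of the
hypotheses CH, $\ds$ and $\mathfrak b=\mathfrak c$. Under the first two, the
example can be a minimal tame dynamical system. We also prove, in ZFC, that
every Radon measure on a WRN compactum has separable support. This answers a
question of Rodr\'iguez.
\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification} 46B26, 46B50, 54D30,
54A35, 37B05, 28C15}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two questions about weak$^*$ compact sets}

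Following Glasner and Megrelishvili \cite{GM}, we call a Banach space $V$
\emph{Rosenthal} when none of its subspaces is isomorphic to $l_1$. The compact
spaces which embed into $(V^*,w^*)$ for some such $V$ are called \emph{weakly
Radon--Nikod\'ym} (WRN). Taking $V$ reflexive or Asplund gives the smaller
classes of Eberlein and Radon--Nikod\'ym compacta, whose members are all
sequentially compact \cite{N}. This property is lost in the larger class.

\begin{fact}[Hagler--Odell \cite{HO}, Haydon \cite{Hay}] \label{f:HO}
There is a Rosenthal space whose dual ball is not weak$^*$ sequentially compact.
\end{fact}

Fact \ref{f:HO} provides one sequence without convergent subsequences. It leaves
open whether \emph{every} sequence of distinct points in a WRN compactum can
diverge. A sequence is called \emph{nontrivial} if it is not eventually constant.

\begin{question}[Haydon; see \cite{AMP}] \label{q:H}
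Does every infinite WRN compactum contain a nontrivial convergent sequence?
\end{question}

A WRN compactum cannot contain $\beta\N$ (see Corollary \ref{c:beta}). Thus a
counterexample has to be an \emph{Efimov space}, that is, an infinite compact
space containing neither a nontrivial convergent sequence nor a copy of
$\beta\N$. Such spaces have been constructed under additional axioms, first by
Fedorchuk \cite{Fe}; see \cite{DP1,DS} and the survey \cite{Hart}. Several of
them are Stone spaces of minimally generated Boolean algebras. This alone does
not make them WRN: Avil\'es, Mart\'inez-Cervantes and Plebanek \cite{AMP} found
a minimally generated algebra whose Stone space is not WRN.

The second question concerns measures. It is known that $L_1(\mu)$ is separable
for every Radon measure $\mu$ on a WRN compactum (see \cite{MC,AMP}). On a
general compact space this does not force the support of $\mu$ to be separable,
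as the Stone space of the Lebesgue measure algebra shows.

\begin{question}[Rodr\'iguez; see \cite{AMP}] \label{q:R}
Is the support of every Radon measure on a WRN compactum separable?
\end{question}

The closest earlier work is \cite{AMP}, where both questions are studied and
partial results are obtained for subclasses of the WRN compacta.

\subsection{The main results and related facts}

Our main result answers Question \ref{q:H} in the negative under several
standard hypotheses.

\begin{thm} \label{t:main}
Assume one of the following:
\begin{enumerate}
\item the continuum hypothesis \emph{(CH)};
\item the parametrized diamond principle $\ds$;
\item $\mathfrak b=\mathfrak c$.
\end{enumerate}
Then there are a Rosenthal space $V$ and an infinite weak$^*$ compact set
$K\subset V^*$ in which every weak$^*$ convergent sequence is eventually constant.
\end{thm}

Hypothesis (3) follows from CH, and also from Martin's axiom. We list CH
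separately because in cases (1) and (2) we construct the compact space
explicitly, while in case (3) we use a space of Dow and Shelah \cite{DS}. The
principle $\ds$ is recalled in Section \ref{s:split}. It holds after adding
$\omega_1$ Cohen or random reals to any model \cite{MHD}.

We obtain $V$ from the central idea of \cite{GM}. There a Rosenthal space is
built, by the interpolation method of \cite{DFJP}, out of any bounded family of
continuous functions whose pointwise limits are all fragmented. Our contribution
is a way to produce such \emph{Rosenthal families} on spaces which have no
convergent sequences at all. Suppose that every set with at least two points
has two nonempty relatively open parts such that each function of the family is
constant on one of them. This property survives pointwise limits, and it gives
fragmentability at once. It applies to Koszmider's $T$-algebras \cite{Ko}, an
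important subclass of the minimally generated algebras.

\begin{thm} \label{t:T-int}
The Stone space of every $T$-algebra is WRN.
\end{thm}

The representation theorem of \cite{GM} respects group actions, and our explicit
construction can be made invariant. In this way we get a dynamical strengthening
of Theorem \ref{t:main}.

\begin{thm} \label{t:dyn}
Assume \emph{CH} or $\ds$. Then there is an infinite minimal compact $\Z$-system
which is representable on a Rosenthal space, hence tame, and contains no
nontrivial convergent sequence.
\end{thm}

For Question \ref{q:R} no additional axiom is needed. A Radon probability measure
$\mu$ on a compact space is \emph{countably determined} \cite{Pol} if there is a
countable family $\mathcal C$ of closed sets such that
$$
\mu(U)=\sup\{\mu(C): C\in\mathcal C,\ C\subset U\}
$$
for every open set $U$.

\begin{thm} \label{t:meas}
Let $\mu$ be a Radon probability measure on a WRN compactum. Then:
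\begin{enumerate}
\item $\mu$ is countably determined;
\item the support of $\mu$ is separable;
\item $\mu$ is the weak$^*$ limit of a sequence of finitely supported
probability measures.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{t:main} shows that a positive answer to Question \ref{q:H} cannot
be proved in ZFC, if ZFC is consistent. We do not obtain a counterexample in ZFC
alone. Such an example would solve Efimov's problem, which to our knowledge is
still open.
\end{remark}

\begin{remark}
The method of Section \ref{s:tree}, destroying convergent sequences by splitting
their limits along a tree, goes back to Fedorchuk \cite{Fe}; see also
\cite{DP1,DP2}. The new point is the representation on a Rosenthal space. The
proof of Theorem \ref{t:meas} adapts an argument from the theory of uniform laws
of large numbers, due to Adams and Nobel \cite{AN} and van Handel \cite{vH}.
\end{remark}

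\section{Banach space background: Rosenthal families}

Compact spaces are Hausdorff and Banach spaces are real. We write $\one_A$ for
the indicator function of a set $A$.

A function $f:X\to\R$ on a topological space is \emph{fragmented} if, given
$\ep>0$ and a nonempty set $L\subset X$, one can find a nonempty relatively open
subset of $L$ on which the oscillation of $f$ is less than $\ep$.

\begin{defn}[{\cite[Definition 4.2]{GM}}]
Let $X$ be compact. A norm bounded set $F\subset C(X)$ is a \emph{Rosenthal
family} if every function in its pointwise closure in $\R^X$ is fragmented.
\end{defn}

\begin{fact}[{\cite[Theorem 14.1.7]{Tal}; see \cite[Fact 4.3]{GM}}] \label{f:seq}
Let $X$ be compact. A bounded set $F\subset C(X)$ is a Rosenthal family if and
only if every sequence in $F$ has a subsequence converging pointwise on $X$.
\end{fact}

We state the representation theorem only for the trivial group and for $\Z$.

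\begin{fact}[{\cite[Theorems 6.1, 6.3 and 6.5]{GM}}] \label{f:GM}
Let $X$ be a compact space.
\begin{enumerate}
\item $X$ is WRN if and only if some Rosenthal family separates its points.
\item Let $\sigma$ be a homeomorphism of $X$, and let $F$ be a point separating
Rosenthal family with $F\circ\sigma=F$. Then there are a Rosenthal space $V$, a
surjective linear isometry $J$ of $V$ and a topological embedding
$\iota:X\to(V^*,w^*)$ with $\iota\circ\sigma=J^*\circ\iota$.
\item A system $(X,\sigma)$ which admits such a representation is tame: all the
elements of its enveloping semigroup are fragmented maps.
\end{enumerate}
\end{fact}

\section{One-sided families and $T$-algebras}

\subsection{A criterion for fragmentability}

\begin{defn} \label{d:one}
A family $F$ of real functions on a topological space $X$ is \emph{one-sided} if
every set $L\subset X$ with at least two points has nonempty relatively open
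subsets $L_0,L_1$ such that each $f\in F$ is constant on $L_0$ or constant on $L_1$.
\end{defn}

The side on which $f$ is constant may depend on $f$, and nothing is required on
the other side.

\begin{prop} \label{p:one}
Let $X$ be compact. Every bounded one-sided family $F\subset C(X)$ is a
Rosenthal family.
\end{prop}

\begin{proof}
Let $f$ belong to the pointwise closure of $F$ and let $L\subset X$ be nonempty.
We show that $f$ is constant on a nonempty relatively open subset of $L$. This is
clear if $L$ is a singleton. Otherwise take $L_0,L_1$ as in Definition
\ref{d:one}. The set $C_i$ of functions which are constant on $L_i$ is closed in
$\R^X$. Since $F\subset C_0\cup C_1$, we have $f\in C_0\cup C_1$.
\end{proof}

\subsection{Algebras generated along a tree} \label{s:T}

We use the following notation for transfinite sequences of zeros and ones. The
length of $t$ is $|t|$, its restriction to $\alpha$ is $t|\alpha$, and
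$s\preceq t$ means that $t$ extends $s$ (possibly $s=t$). We write $s\prec t$ if
in addition $s\ne t$. The sequence $s$ followed by the digit $i$ is $si$. For
incomparable $s,t$ we let $\Delta(s,t)$ be the first ordinal at which they differ.

Let $\kappa$ be an ordinal and let $T\subset 2^{<\kappa}$ be closed under initial
segments. Let $\Af$ be a Boolean algebra generated by $\{a_t:t\in T\}$. Put
$a_t^1=a_t$ and let $a_t^0$ be its complement. Denote by $\Af_t$ the subalgebra
generated by $\{a_s:s\prec t\}$. Consider the condition
\begin{itemize}
\item[(T)] for every $t\in T$, each ultrafilter of $\Af_t$ which omits one of the
elements $a_{t|\alpha}^{t(\alpha)}$, $\alpha<|t|$, extends uniquely to an
ultrafilter of the algebra generated by $\Af_t\cup\{a_t\}$.
\end{itemize}

Every $T$-algebra in the sense of Koszmider \cite{Ko} (see also \cite{DP2}) has
generators satisfying (T). Indeed, by definition the elements
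$a_{t|\alpha}^{t(\alpha)}$ then generate an ultrafilter of $\Af_t$, and it is the
only ultrafilter of $\Af_t$ which has two extensions. In those papers $a_t^0$ and
$a_t^1$ are indexed by the two immediate successors of $t$. We shall use nothing
about $T$-algebras beyond (T).

\begin{fact}[Dow--Shelah \cite{DS}] \label{f:DS}
If $\mathfrak b=\mathfrak c$, then there is an infinite $T$-algebra whose Stone
space has no nontrivial convergent sequence.
\end{fact}

\begin{prop} \label{p:T}
Suppose that \emph{(T)} holds. Let $X$ be the Stone space of $\Af$ and let
$g_t\in C(X)$ be the indicator function of the clopen set corresponding to $a_t$.
Then the family $\{g_t:t\in T\}$ separates points and is one-sided.
\end{prop}

\begin{proof}
The family separates points because the $a_t$ generate $\Af$. Say that $x\in X$
\emph{follows} $s\in 2^{\le\kappa}$ if $s|\alpha\in T$ and
$g_{s|\alpha}(x)=s(\alpha)$ for all $\alpha<|s|$. Any two sequences followed by
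the same point are comparable.

\medskip
\noindent\textbf{Claim:} \emph{If $x$ and $y$ follow $s$, then $g_t(x)=g_t(y)$
for every $t\in T$ which does not extend $s$.}
\medskip

We argue by induction on $|t|$. If $t\prec s$, both values equal $s(|t|)$.
Otherwise $s$ and $t$ are incomparable. No initial segment of $t$ extends $s$, so
by the inductive hypothesis $x$ and $y$ induce the same ultrafilter on $\Af_t$.
For $\beta=\Delta(s,t)$ we have $g_{t|\beta}(x)=s(\beta)\ne t(\beta)$. Hence this
ultrafilter omits $a_{t|\beta}^{t(\beta)}$, and (T) gives $g_t(x)=g_t(y)$. The
claim is proved.

Now let $L\subset X$ have at least two points. The sequences followed by all
points of $L$ form a chain, and its union $s$ is the longest of them. If
$s\notin T$, then no $t\in T$ extends $s$. By the claim every $g_t$ would be
constant on $L$, which is impossible. So $s\in T$, and by maximality of $s$ both
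relatively clopen sets
$$
L_i=\{x\in L: g_s(x)=i\},\qquad i=0,1,
$$
are nonempty. All points of $L_i$ follow $si$. Given $t\in T$, choose $i$ such
that $t$ does not extend $si$. By the claim $g_t$ is constant on $L_i$.
\end{proof}

\section{An invariant topology on the branches of a tree} \label{s:tree}

In this section we put a compact topology on the \emph{set} $X=2^{\omega_1}$. It
is not the product topology.

\subsection{The construction} \label{s:constr}

For every $\alpha$ with $\omega\le\alpha<\omega_1$ fix a bijection
$e_\alpha:\omega\to\alpha$. The parameters of the construction are sets
$$
S_t\subset\omega,\qquad t\in 2^\alpha,\quad \omega\le\alpha<\omega_1 .
$$
We require that $S_t$ does not change when the first $\omega$ digits of $t$ are
changed. Apart from this the parameters are arbitrary until Section \ref{s:split}.

By recursion on the infinite ordinal $\alpha<\omega_1$ we define, for
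$t\in 2^\alpha$, sets $U^t_\beta\subset\beta+1$ ($\beta<\alpha$) and functions
$h_t:\alpha\to\omega$ and $c_t:\alpha\to\{0,1\}$:
\begin{align*}
U^t_\beta&=
\begin{cases}
\{0,\dots,\beta\} & \text{if } \beta<\omega,\\
\{\beta\}\cup\{\eta<\beta: c_{t|\beta}(\eta)\ne t(\beta)\}
 & \text{if } \beta\ge\omega,
\end{cases}\\
h_t(\eta)&=\min\{k:\eta\in U^t_{e_\alpha(k)}\},\\
c_t(\eta)&=\one_{S_t}(h_t(\eta)).
\end{align*}
The minimum exists because $\eta\in U^t_\eta$. Note that $h_t$ involves only
parameters $S_s$ with $s\prec t$. By induction, none of these objects depends on
the first $\omega$ digits of $t$. The set $U^t_\beta$ depends only on
$t|(\beta+1)$, so $U^x_\beta$ also makes sense for $x\in X$.

For $t\in 2^\alpha$ with $\omega\le\alpha<\omega_1$ define $g_t:X\to\{0,1\}$ by
\begin{equation} \label{e:g}
g_t(y)=
\begin{cases}
y(\alpha) & \text{if } t\prec y,\\
c_t(\Delta(t,y)) & \text{otherwise.}
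\end{cases}
\end{equation}
Write $[s]=\{y\in X:s\prec y\}$ and put
$$
F=\{\one_{[s]}:|s|<\omega\}\cup\{g_t:\omega\le|t|<\omega_1\}.
$$
We give $X$ the weakest topology making all members of $F$ continuous.

For $t$ of infinite length and $\beta<|t|$ consider the clopen set
$$
N^t_\beta=
\begin{cases}
X\setminus[t|(\beta+1)] & \text{if }\beta<\omega,\\
\{y\in X: g_{t|\beta}(y)\ne t(\beta)\} & \text{if }\beta\ge\omega.
\end{cases}
$$
Here we allow $t\in X$. We have
\begin{equation} \label{e:N}
y\in N^t_\beta \iff t\not\preceq y \ \text{ and }\ \Delta(t,y)\in U^t_\beta .
\end{equation}
This is clear for finite $\beta$. Let $\beta\ge\omega$. If $t|\beta\prec y$, both
sides say that $y(\beta)\ne t(\beta)$. Otherwise $\eta=\Delta(t,y)<\beta$, and
both sides say that $c_{t|\beta}(\eta)\ne t(\beta)$.

\begin{lem} \label{l:comp}
The family $F$ separates points, and $X$ is compact.
\end{lem}

\begin{proof}
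Let $x\ne y$ and $\beta=\Delta(x,y)$. These points are separated by
$\one_{[x|(\beta+1)]}$ if $\beta$ is finite, and by $g_{x|\beta}$ otherwise.

Let $\mathcal U$ be an ultrafilter on $X$. Define $x\in X$ recursively by
$$
x(n)=\lim_{y\to\mathcal U}y(n)\quad(n<\omega),\qquad
x(\alpha)=\lim_{\mathcal U}g_{x|\alpha}\quad(\alpha\ge\omega).
$$
We have to show that $\lim_{\mathcal U}f=f(x)$ for all $f\in F$. This is clear
for $f=\one_{[s]}$. For $f=g_t$ we use induction on $\alpha=|t|$. If $t\prec x$,
it holds by the definition of $x(\alpha)$. Otherwise let $k=h_t(\Delta(t,x))$ and
$$
B=N^t_{e_\alpha(k)}\setminus\bigcup_{j<k}N^t_{e_\alpha(j)} .
$$
By \eqref{e:N}, $B$ consists of those $y\notin[t]$ for which
$h_t(\Delta(t,y))=k$. Thus $x\in B$, and $g_t$ is constant on $B$. Membership in
$B$ is decided by finitely many two-valued functions of the form $\one_{[s]}$
with $s$ finite, or $g_s$ with $|s|<\alpha$. Hence $B\in\mathcal U$ by the
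inductive hypothesis, and so $\lim_{\mathcal U}g_t=g_t(x)$.
\end{proof}

\begin{lem} \label{l:ros}
$F$ is one-sided, and hence a Rosenthal family.
\end{lem}

\begin{proof}
Let $L\subset X$ have at least two points, and let $\beta$ be the least value of
$\Delta$ on pairs of distinct points of $L$. All points of $L$ have the same
restriction $s$ to $\beta$, and the sets $L_i=L\cap[si]$ are nonempty. They are
relatively clopen: for finite $\beta$ the set $[si]$ is clopen, and for infinite
$\beta$ we have $L_i=L\cap\{g_s=i\}$.

Let $f\in F$ be $\one_{[t]}$ or $g_t$. Choose $i$ such that $t$ does not extend
$si$. If $t\preceq s$, then all $y\in[si]$ extend $t$ and have the same digit
$y(|t|)$. Otherwise $t$ is incomparable with $si$; then no $y\in[si]$ extends
$t$, and $\Delta(t,y)=\Delta(t,si)$. In both cases $f$ is constant on $[si]$.
Now apply Proposition \ref{p:one}.
\end{proof}

Let $\tau$ be the dyadic odometer, that is, addition of $1$ with carry to the
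right on $2^\omega$. It is a minimal homeomorphism. For every $n$ it permutes the
cylinders of length $n$, so it preserves $\Delta$. For a sequence $t$ of infinite
length let $\sigma t$ be the result of applying $\tau$ to its first $\omega$
digits and leaving the others unchanged.

\begin{lem} \label{l:inv}
We have $F\circ\sigma=F$. Consequently $\sigma$ is a homeomorphism of $X$, and
$y\mapsto y|\omega$ is a factor map from $(X,\sigma)$ onto $(2^\omega,\tau)$.
\end{lem}

\begin{proof}
The bijection $\sigma$ permutes the sets $[s]$ with $s$ finite. It preserves
$\prec$, $\Delta$ and all digits with infinite index, and $c_{\sigma t}=c_t$. So
\eqref{e:g} gives $g_{\sigma t}(\sigma y)=g_t(y)$. The remaining assertions follow
from the definition of the topology.
\end{proof}

\subsection{The choice of the parameters} \label{s:split}

A set $S\subset\omega$ \emph{splits} $H\subset\omega$ if $H\cap S$ and
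$H\setminus S$ are both infinite. Let $[\omega]^\omega$ be the family of infinite
subsets of $\omega$. A map on $2^{<\omega_1}$ is called \emph{Borel} if its
restriction to each $2^\alpha$ is Borel for the product topology. The principle
$\ds$ of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} is the following statement.

\begin{quote}
For every Borel map $\Phi:2^{<\omega_1}\to[\omega]^\omega$ there is
$S:\omega_1\to[\omega]^\omega$ such that, for each $p\in 2^{\omega_1}$, the set of
$\alpha$ for which $S(\alpha)$ splits $\Phi(p|\alpha)$ is stationary.
\end{quote}

Call a sequence $(\eta_n)$ of countable ordinals \emph{escaping for} $x\in X$ if,
for every $\beta<\omega_1$, we have $\eta_n\in U^x_\beta$ for only finitely many
$n$. In this case $h_{x|\alpha}(\eta_n)\to\infty$ for every infinite countable
$\alpha>\sup_n\eta_n$. In particular, for such $\alpha$ the set
$$
H_\alpha=\{h_{x|\alpha}(\eta_n):n<\omega\}
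$$
is infinite.

\begin{lem} \label{l:param}
Assume \emph{CH} or $\ds$. Then the parameters can be chosen so that
\begin{itemize}
\item[$(*)$] whenever $(\eta_n)$ is escaping for $x\in X$, there is an infinite
countable $\alpha>\sup_n\eta_n$ such that $S_{x|\alpha}$ splits $H_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{First case:} CH. List the countable subsets of $\omega_1$ as
$\{D_\xi:\xi<\omega_1\}$. We choose $S_t$ by recursion on $\alpha=|t|$. At this
stage $h_t$ is already defined. Any countable family of infinite subsets of
$\omega$ can be split by a single set. So we can take $S_t$ to split every
infinite set of the form $h_t(D_\xi)$ with $\xi<\alpha$ and $D_\xi\subset\alpha$.
Since $h_t$ does not depend on the first $\omega$ digits of $t$, the same can be
arranged for $S_t$. If $(\eta_n)$ is escaping for $x$ and has range $D_\xi$, then
any infinite countable $\alpha>\max\{\xi,\sup_n\eta_n\}$ is as required.

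\emph{Second case:} $\ds$. Let $C$ be the closed unbounded set of nonzero
$\alpha<\omega_1$ with $\omega\cdot\alpha=\alpha$. For $\alpha\in C$ and
$q\in 2^\alpha$ consider the numbers
$$
k_n(q)=\min\{k: q(\omega\cdot e_\alpha(k)+n)=1\},\qquad n<\omega .
$$
If all of them exist and they form an infinite set, let $\Phi(q)$ be this set. In
all other cases, including $|q|\notin C$, put $\Phi(q)=\omega$. The map $\Phi$ is
Borel, and it does not involve the parameters. Take $S$ as in $\ds$ and put
$S_t=S(|t|)$.

Let $(\eta_n)$ be escaping for $x$. Define $p\in 2^{\omega_1}$ by
$$
p(\omega\cdot\beta+n)=1\iff\eta_n\in U^x_\beta .
$$
If $\alpha\in C$ and $\alpha>\sup_n\eta_n$, then
$k_n(p|\alpha)=h_{x|\alpha}(\eta_n)$ for all $n$, and therefore
$\Phi(p|\alpha)=H_\alpha$. By stationarity $S(\alpha)$ splits $H_\alpha$ for some
such $\alpha$.
\end{proof}

\begin{prop} \label{p:noseq}
If $(*)$ holds, then $X$ has no nontrivial convergent sequence.
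\end{prop}

\begin{proof}
Otherwise there are points $y_n\to x$ with $y_n\ne x$ for all $n$. Put
$\eta_n=\Delta(x,y_n)$. Each $N^x_\beta$ is a closed set which does not contain
$x$, so it contains $y_n$ for only finitely many $n$. By \eqref{e:N} the sequence
$(\eta_n)$ is escaping for $x$. Take $\alpha$ as in $(*)$ and let $t=x|\alpha$.
No $y_n$ extends $t$, so
$$
g_t(y_n)=\one_{S_t}(h_t(\eta_n))\qquad\text{for all } n .
$$
Since $S_t$ splits $H_\alpha$, this sequence takes each of the values $0$ and $1$
infinitely often. This contradicts the continuity of $g_t$.
\end{proof}

\section{Rosenthal families and measures} \label{s:meas}

In this section $K$ is a compact space, $\mu$ is a Radon probability measure on
$K$, and $F$ is a Rosenthal family contained in the unit ball of $C(K)$. A
\emph{partition} means a finite Borel partition of $K$.

Let $a<b$. Say that $f\in F$ \emph{$(a,b)$-cuts} a Borel set $A$ if
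$$
\mu(A\cap\{f\le a\})>0\quad\text{and}\quad\mu(A\cap\{f\ge b\})>0 .
$$
The next lemma is a variant of the results on boundaries in \cite{AN,vH}. Because
null sets are ignored, it needs no countability assumption on $K$ or $F$.

\begin{lem} \label{l:cut}
For all $a<b$ and $\ep>0$ there is a partition $\Pc$ such that, for every
$f\in F$, the members of $\Pc$ which are $(a,b)$-cut by $f$ have total measure
less than $\ep$.
\end{lem}

\begin{proof}
Suppose not. For each partition $\Pc$ choose $f_\Pc\in F$ such that the union
$B_\Pc$ of the members cut by $f_\Pc$ has measure at least $\ep$. Direct the
partitions by refinement. The net $(\one_{B_\Pc})$ is bounded in $L_2(\mu)$, so it
has a weak cluster point $\varphi$. Since $\int\varphi\,d\mu\ge\ep$, the set
$E=\{\varphi>0\}$ has positive measure.

\medskip
\noindent\textbf{Claim:} \emph{If $A_1,\dots,A_m\subset E$ are Borel sets of
positive measure, then a single $f\in F$ cuts all of them.}
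\medskip

The set of $\psi\in L_2(\mu)$ with $\int_{A_i}\psi\,d\mu>0$ for all $i$ is a weak
neighborhood of $\varphi$. Hence there is a partition $\Pc$ such that each $A_i$
is a union of members of $\Pc$ and $\mu(A_i\cap B_\Pc)>0$. Then each $A_i$
contains a member cut by $f_\Pc$, which proves the claim.

Using the claim repeatedly, choose $f_1,f_2,\ldots\in F$ so that for every $n$ all
the $2^n$ sets
$$
E\cap\bigcap_{j\in I}\{f_j\le a\}\cap
\bigcap_{j\le n,\ j\notin I}\{f_j\ge b\},\qquad I\subset\{1,\dots,n\},
$$
have positive measure. Let $(f_{n_k})$ be any subsequence. By compactness there
is $x\in K$ with $f_{n_k}(x)\le a$ for even $k$ and $f_{n_k}(x)\ge b$ for odd $k$.
So no subsequence converges pointwise, contrary to Fact \ref{f:seq}.
\end{proof}

For a Borel set $A$ let
$$
A^\sharp=\{x\in K:\mu(A\cap U)>0\text{ for every open }U\ni x\}.
$$
This is a closed subset of the support of $\mu$, and it increases with $A$. Since
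$\mu$ is Radon, $\mu(A\setminus A^\sharp)=0$. For $f\in C(K)$ and a partition
$\Pc$ put
$$
o(f,\Pc)=\sum_{A\in\Pc}\mu(A)\,\osc(f,A^\sharp),
$$
where the oscillation on the empty set is $0$. This number does not increase when
$\Pc$ is refined.

\begin{prop} \label{p:osc}
If $F$ separates the points of $K$, then there are partitions $\Pc_m$ such that
$o(f,\Pc_m)\to0$ for every $f\in C(K)$.
\end{prop}

\begin{proof}
Given $m\ge1$, apply Lemma \ref{l:cut} with $\ep=1/m^2$ to each of the $2m$ pairs
$(j/m,(j+1)/m)$, $-m\le j<m$. Let $\Pc_m$ be a common refinement of the resulting
partitions.

Let $f\in F$, and suppose that $A\in\Pc_m$ and $\osc(f,A^\sharp)>2/m$. Then for one
of these pairs $(a,b)$ both open sets $\{f<a\}$ and $\{f>b\}$ meet $A^\sharp$. So
$f$ $(a,b)$-cuts $A$, and hence every Borel set containing $A$. It follows that
such sets $A$ have total measure at most $2m/m^2=2/m$. As $\|f\|\le1$, we get
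$$
o(f,\Pc_m)\le\frac2m+2\cdot\frac2m=\frac6m .
$$

Thus $F$ is contained in $\mathcal H=\{f\in C(K):o(f,\Pc_m)\to0\}$. Each
$o(\cdot,\Pc)$ is a seminorm which vanishes on constants and satisfies
$$
o(f,\Pc)\le2\|f\|,\qquad o(fg,\Pc)\le\|f\|\,o(g,\Pc)+\|g\|\,o(f,\Pc).
$$
Therefore $\mathcal H$ is a closed unital subalgebra of $C(K)$. It separates
points, so $\mathcal H=C(K)$ by the Stone--Weierstrass theorem.
\end{proof}

\section{The main results}

\subsection{WRN compacta without convergent sequences}

\begin{proof}[Proof of Theorem \ref{t:T-int}]
By Propositions \ref{p:T} and \ref{p:one}, the generators of a $T$-algebra give a
point separating Rosenthal family on its Stone space. Apply Fact \ref{f:GM}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dyn}]
Choose the parameters as in Lemma \ref{l:param}, and let $X$, $F$ and $\sigma$ be
as in Section \ref{s:constr}. By Lemmas \ref{l:comp}, \ref{l:ros} and
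\ref{l:inv}, $F$ is an invariant, point separating Rosenthal family on the compact
space $X$. By Fact \ref{f:GM}(2) the system $(X,\sigma)$ is representable on a
Rosenthal space.

Let $Y$ be a minimal nonempty closed invariant subset of $X$. The representation
restricts to $Y$, so $Y$ is tame by Fact \ref{f:GM}(3). The image of $Y$ in the
odometer is nonempty, closed and invariant. Hence it is all of $2^\omega$, and $Y$
is infinite. By Proposition \ref{p:noseq}, $Y$ has no nontrivial convergent
sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In cases (1) and (2) let $K$ be the image in $V^*$ of the system given by Theorem
\ref{t:dyn}. In case (3) apply Theorem \ref{t:T-int} to the algebra of Fact
\ref{f:DS}.
\end{proof}

\subsection{Supports of Radon measures}

\begin{proof}[Proof of Theorem \ref{t:meas}]
Let $K$ be the WRN compactum. By Fact \ref{f:GM}(1) it carries a point separating
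Rosenthal family, which we may scale into the unit ball. Take $\Pc_m$ as in
Proposition \ref{p:osc}.

(1): Let $\mathcal C$ be the countable family of finite unions of sets $A^\sharp$
with $A\in\bigcup_m\Pc_m$. Fix an open set $U$ and $\ep>0$. Choose a compact set
$L\subset U$ with $\mu(U\setminus L)<\ep$, and a continuous $f:K\to[0,1]$ equal to
$1$ on $L$ and to $0$ outside $U$. Choose $m$ with $o(f,\Pc_m)<\ep$.

The sets $A\in\Pc_m$ with $\mu(A\cap L)>0$ have total measure at least $\mu(L)$,
and for each of them $A^\sharp$ meets $L$. If in addition $A^\sharp\not\subset U$,
then $\osc(f,A^\sharp)=1$. So these exceptional sets have total measure less than
$\ep$. Consequently
$$
C=\bigcup\{A^\sharp:A\in\Pc_m,\ A^\sharp\subset U\}
$$
is a member of $\mathcal C$ with $C\subset U$ and
$\mu(C)\ge\mu(L)-\ep>\mu(U)-2\ep$.

(2): For every $A\in\bigcup_m\Pc_m$ of positive measure pick $x_A\in A^\sharp$.
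These points form a countable subset of the support. An open set which meets the
support has positive measure. By the proof of (1) it contains a nonempty set
$A^\sharp$, and hence the point $x_A$.

(3): Put $\mu_m=\sum\mu(A)\delta_{x_A}$, the sum being taken over the members of
$\Pc_m$ of positive measure. Since $\mu(A\setminus A^\sharp)=0$, for every
$f\in C(K)$ we have
\[
\Bigl|\int f\,d\mu-\int f\,d\mu_m\Bigr|\le o(f,\Pc_m)\longrightarrow0 . \qedhere
\]
\end{proof}

Finally we record the connection with Efimov's problem which was used in the
introduction. The first assertion below is known (see \cite{MC}), and we include
a short derivation.

\begin{cor} \label{c:beta}
No WRN compactum contains $\beta\N$. Thus the spaces in Theorems \ref{t:main} and
\ref{t:dyn} are Efimov spaces.
\end{cor}

\begin{proof}
Closed subsets of WRN compacta are WRN, so it suffices to show that $\beta\N$ is
not WRN. The cube $\{0,1\}^{\omega_1}$, with the product topology, is separable and
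hence a continuous image of $\beta\N$. Its usual product measure lifts to a Radon
probability measure $\mu$ on $\beta\N$, and $L_1(\mu)$ is not separable. On the
other hand, by outer regularity a countably determined measure has separable
$L_1$. Now apply Theorem \ref{t:meas}(1).
\end{proof}

\end{document}
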